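\documentclass[reqno]{amsproc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\kf}{k_{\mathrm F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Bloch oscillations of an impurity in a one-dimensional Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an impurity pulled by a constant force $F$ through a one-dimensional gas of free fermions of the same mass, which it repels by a $\delta$-function potential of any strength. We prove that, in the thermodynamic limit and for $F\to0$, the impurity performs Bloch oscillations of period $2\pi\bar n/F$, where $\bar n$ is the density of the gas. At zero temperature its mean velocity follows the ground state dispersion. At every positive temperature the many-body density matrix itself is periodic in time, in trace norm.
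\end{abstract}

\maketitle

\section{Introduction}

Consider $N$ spinless fermions and one impurity of the same mass on a ring of length $L$. In the reference frame of the impurity, and at total momentum $P$, the Hamiltonian is
\begin{equation}\label{Ham}
H(P)=\Big(P+\rmi\sum_{j=1}^N\partial_{y_j}\Big)^2-\sum_{j=1}^N\partial_{y_j}^2+2c\sum_{j=1}^N\delta(y_j),\qquad c>0 .
\end{equation}
It is defined by its quadratic form on antisymmetric periodic functions. The velocity of the impurity is $v(P)=2(P+\rmi\sum_j\partial_{y_j})$, so that
\begin{equation}\label{shift}
H(P+q)=H(P)+q\,v(P)+q^2 .
\end{equation}
A constant force $F>0$ acting on the impurity enters as a flux:
\begin{equation}\label{Schr}
\rmi\,\partial_t\psi=H(P+Ft)\,\psi .
\end{equation}
We ask how the impurity moves at times of order $1/F$, when the force is weak but does not decrease with the size of the system.

The model \eqref{Ham} was solved by McGuire \cite{McG}. Its eigenfunctions were written as determinants by Edwards \cite{E} and by Castella and Zotos \cite{CZ}. In the thermodynamic limit the ground state energy is periodic in $P$. Gangardt and Kamenev \cite{GK} predicted that such a periodicity makes a driven impurity perform Bloch oscillations although there is no lattice; see also \cite{SGK}. Damped oscillations were observed in \cite{Mei}.

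The prediction rests on an adiabatic argument for a gapless system, and it has been disputed \cite{GLC,Com,Rep}. For the model \eqref{Ham}, Lychkovskiy, Gamayun and Cheianov found that the overlap with the instantaneous ground state is lost at any fixed force as $N\to\infty$ \cite{LGC1}. Within an effective theory they showed that keeping it requires $F=O(1/N)$ \cite{LGC2}. The oscillations at a fixed force thus need a different justification.

In this paper we prove that the oscillations occur, for every $c>0$ and at every temperature. At zero temperature the mean velocity converges to the derivative of the ground state energy at momentum $P+Ft$, as shown by formula \eqref{main0}. At positive temperature the state converges in trace norm to an explicit periodic family of states, as shown by formulas \eqref{mainT} and \eqref{mainV}. The limits hold over any fixed number of periods.

The method comes from the calculation of the impurity Green's function by Gamayun, Pronko and Zvonarev \cite{GPZ}. They let the spin rapidity $\lambda$ run over the real line and noticed that the norm of a Bethe state is the Jacobian $\partial P/\partial\lambda$. A sum over interacting states then becomes an integral over $\lambda$ of free-fermion sums. We apply this idea to the overlaps between states with different total momenta, which govern the response to a force.

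The closest recent work is the generalized hydrodynamic theory of Bloch oscillations of Scopa, Zechmann, Knap, De Nardis and Bastianello \cite{Sco}, which takes local equilibrium as its starting point. The thermal distribution of $\lambda$ was found in \cite{GPS}. Exact results for a kicked or injected impurity are given in \cite{GL,SA}. The volume-uniform adiabatic theorems known to us concern gapped systems \cite{BDF} or weak perturbations at low temperature \cite{GLMP}, and do not apply here. The replacement of a gap by time averaging is taken from \cite{AE}, and from \cite{AF} in the isothermal setting.

\section{Bethe Ansatz and the resonant level}

Below, $C$ and $\gamma$ are positive constants independent of $L$ and $F$, and $o(1)$ tends to zero as $L\to\infty$. The time average of an operator is
\[
\overline X_T=\frac1T\int_0^T\rme^{\rmi tH}X\rme^{-\rmi tH}\,\rmd t,\qquad H=H(P).
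\]

We first rewrite the determinant eigenfunctions of \cite{E,CZ,GPZ}. Let $\mathfrak h=L^2(0,L)\oplus\mathbb C$ and $d=(0,1)$. For $f\in H^1(0,L)$ with $f(0)-f(L)=-\rmi\sqrt c\,\zeta$, set
\begin{equation}\label{K}
K_\lambda(f,\zeta)=\Big(-\rmi f',\ \lambda\zeta+\tfrac{\sqrt c}{2}\big(f(0)+f(L)\big)\Big).
\end{equation}
For real $\lambda$ this operator is self-adjoint with compact resolvent, and $K_\lambda=K_0+\lambda|d\ra\la d|$. It describes a chiral fermion hybridized with a level of energy $\lambda$. Its eigenvectors are proportional to $(f_k,\sqrt c)$, where
\begin{equation}\label{BAE}
f_k(y)=\Big(k-\lambda-\frac{\rmi c}2\Big)\rme^{\rmi ky},\qquad \cot\frac{kL}2=\frac{2(k-\lambda)}c .
\end{equation}
This is the Bethe equation. It has one root $k_m(\lambda)$ in each interval $(2\pi m/L,2\pi(m+1)/L)$, and the root sweeps the interval as $\lambda$ runs over $\mathbb R$. Let $e_m(\lambda)$ be the normalized eigenvector with $\delta_m=\la d,e_m\ra>0$. Then
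\begin{equation}\label{delta}
\delta_m^2=\partial_\lambda k_m=\frac{a(k_m-\lambda)}{L+a(k_m-\lambda)},\qquad a(k)=\frac c{k^2+c^2/4}.
\end{equation}

Denote second quantization by $\Gamma$ and $\rmd\Gamma$, and put $\sK_\lambda=\rmd\Gamma(K_\lambda)$, $\sH_\lambda=\rmd\Gamma(K_\lambda^2)$. Let $\sd$ be the annihilation operator of $d$, regarded as a map from $\bigwedge^{N+1}\mathfrak h$ to $\bigwedge^NL^2(0,L)$, and let $\sn=\sd^*\sd$. For a set $\alpha$ of $N+1$ integers define
\begin{gather*}
\Phi_\alpha=\bigwedge_{m\in\alpha}e_m,\qquad P_\alpha=\sum_{m\in\alpha}k_m,\qquad E_\alpha=\sum_{m\in\alpha}k_m^2,\\
r_\alpha=\|\sd\Phi_\alpha\|^2=\sum_{m\in\alpha}\delta_m^2=\partial_\lambda P_\alpha,\qquad \psi_\alpha=r_\alpha^{-1/2}\,\sd\Phi_\alpha .
\end{gather*}
All of these are functions of $\lambda$.

The vector $\psi_\alpha$ is an eigenvector of $H(P_\alpha)$ with eigenvalue $E_\alpha$. Indeed, it is proportional to the determinant with rows $(f_{k_m}(y_1),\dots,f_{k_m}(y_N),1)$, $m\in\alpha$. Each plane wave in it omits one $k_m$, which is restored by the first term of \eqref{Ham}. The quantities $f_k(0)-f_k(L)$ and $f_k'(0)-f_k'(L)-cf_k(0)$ do not depend on $k$. Hence the determinant is periodic in each $y_j$, and its derivative jumps by $c$ times its value, as \eqref{Ham} requires.

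Let primes refer to a second state $(\alpha',\lambda')$. Since $\sK_{\lambda'}-\sK_\lambda=(\lambda'-\lambda)\sn$,
\begin{equation}\label{overlap}
(\lambda'-\lambda)\sqrt{r_\alpha r'_{\alpha'}}\,\la\psi_\alpha,\psi'_{\alpha'}\ra=(P'_{\alpha'}-P_\alpha)\,\la\Phi_\alpha,\Phi'_{\alpha'}\ra .
\end{equation}
States with equal momenta and different rapidities are therefore orthogonal. The same is true for equal rapidities and $\alpha\ne\alpha'$, because $\sn$ can change only one mode, and this changes the momentum. In Appendix~\ref{appA} we show that, for almost every $P$, the states with $P_\alpha(\lambda)=P$ form a basis. We define the operator $\Lambda=\Lambda(P)$ by $\Lambda\psi_\alpha=\lambda\psi_\alpha$. The observation of \cite{GPZ} is the change of variables
\begin{equation}\label{key}
\int\rmd P\sum_{(\alpha,\lambda):\,P_\alpha(\lambda)=P}(\cdots)=\int\rmd\lambda\sum_\alpha r_\alpha(\lambda)\,(\cdots),
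\end{equation}
in which the sum on the right is unconstrained.

To express the velocity, fix $\lambda_0$ and define the form $\sJ$ by
\[
\sH_\lambda=\sH_{\lambda_0}+(\lambda-\lambda_0)\sJ+(\lambda-\lambda_0)^2\sn .
\]
Take the matrix element of \eqref{shift} between $\psi_\alpha$ and $\psi'_{\alpha'}$, and that of $\sH_{\lambda'}-\sH_\lambda$ between $\Phi_\alpha$ and $\Phi'_{\alpha'}$. Both contain $E'_{\alpha'}-E_\alpha$. Compare them using \eqref{overlap} and divide by $P'_{\alpha'}-P_\alpha$. By continuity in $\lambda'$ we find, at equal momenta,
\begin{equation}\label{vel}
\sqrt{r_\alpha r'_{\alpha'}}\,\la\psi_\alpha,v\psi'_{\alpha'}\ra=\big\la\Phi_\alpha,\big(\sJ+(\lambda+\lambda'-2\lambda_0)\sn\big)\Phi'_{\alpha'}\big\ra .
\end{equation}

Let $n(k)$ be the indicator of $[-\kf,\kf]$ at zero temperature, and $n(k)=(1+\rme^{\beta(k^2-\mu)})^{-1}$ at inverse temperature $\beta$. The density is $\bar n=\int n\,\rmd k/2\pi$. The momentum and the energy of the dressed impurity are
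\begin{equation}\label{disp}
\begin{split}
p(\lambda)&=\frac1\pi\int n(k)\arctan\frac{2(\lambda-k)}c\,\rmd k,\\
\E(\lambda)&=\frac1\pi\int 2k\,n(k)\arctan\frac{2(\lambda-k)}c\,\rmd k .
\end{split}
\end{equation}
Put $r=\rmd p/\rmd\lambda$ and $u=\rmd\E/\rmd p$, that is,
\[
r=\int n(k)\,a(k-\lambda)\frac{\rmd k}{2\pi},\qquad ru=\int2k\,n(k)\,a(k-\lambda)\frac{\rmd k}{2\pi}.
\]
The functions $u$ and $(1+\lambda^2)r>0$ are continuous on $\mathbb R\cup\{\infty\}$, and analytic at zero temperature. Thus $p$ is a $C^1$ coordinate which identifies $\mathbb R\cup\{\infty\}$ with the circle $\mathbb R/2\pi\bar n\mathbb Z$. We freely regard functions of $\lambda$ as periodic functions of $p$. The point $\lambda=\infty$ is the zone boundary $p=\pm\pi\bar n$.

By \eqref{delta}, the probability measure with weights $\delta_m^2$ at the points $k_m$ converges weakly to $a(k-\lambda)\,\rmd k/2\pi$. Moreover,
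\begin{equation}\label{riem}
\sum_mn(k_m)\delta_m^2\to r,\qquad \sum_m2k_m\,n(k_m)\delta_m^2\to ru
\end{equation}
locally uniformly in $\lambda$, and both sums are bounded by $C/(1+\lambda^2)$.

\section{Free-fermion estimates in a finite volume}

We begin with zero temperature. Let $N$ be odd and $\kappa=\pi(N+1)/L\to\kf$. For every $\lambda$ the modes with $|k_m|<\kappa$ form the same set $\alpha_0$ of $N+1$ integers, the Fermi sea. The energy $E_*=E_{\alpha_0}(-\infty)$ equals $\kappa^2$ plus the ground state energy of $N$ free fermions. Integrating \eqref{riem}, we have, uniformly in $\lambda$,
\begin{equation}\label{sea}
P_{\alpha_0}\to p,\qquad E_{\alpha_0}-E_*\to\E .
\end{equation}

Let $\epsilon_\kappa(q)$ be the $2\kappa$-periodic function equal to $|q|(2\kappa-|q|)$ for $|q|\le\kappa$. It is even and subadditive. If $|\alpha|=N+1$, then $E_\alpha-E_{\alpha_0}=\sum|k_m^2-\kappa^2|$, where the sum is over the symmetric difference of $\alpha$ and $\alpha_0$. Each term is at least $\epsilon_\kappa(|k_m|-\kappa)$. The number of terms is even, so $P_\alpha-P_{\alpha_0}\equiv\sum\pm(|k_m|-\kappa)$ modulo $2\kappa$. Therefore
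\begin{equation}\label{lieb}
E_\alpha-E_{\alpha_0}\ge\epsilon_\kappa(P_\alpha-P_{\alpha_0}).
\end{equation}

Next we estimate $\sn$ and $\sJ$ in a state of bounded energy and almost definite momentum. Let $\lambda_0$ lie in a bounded set, and write $K,\sK,r,u$ for the values at $\lambda_0$. For $\Phi\in\bigwedge^{N+1}\mathfrak h$ put
\[
G=\sH_{\lambda_0}-E_{\alpha_0}(\lambda_0)\ge0,\qquad \|\Phi\|_G^2=\la\Phi,(1+G)\Phi\ra .
\]
We claim that
\begin{equation}\label{F1}
|\la\Phi,\sJ\Phi\ra|\le C\|\Phi\|_G^2,
\end{equation}
and that for each $\eta>0$, all large $L$, and all real $P$,
\begin{equation}\label{F2}
|\la\Phi,(\sn-r)\Phi\ra|+|\la\Phi,(\sJ-ru)\Phi\ra|\le\eta\|\Phi\|_G^2+C_\eta\|\Phi\|\,\|(\sK-P)\Phi\| .
\end{equation}

Let $\|\Phi\|=1$, and let $Q$ be the one-body density matrix of $\Phi$ minus that of the Fermi sea. In the basis $e_m$ one has $(Q^2)_{mm}\le|Q_{mm}|$, cf.~\cite{BBHS}. Hence, with $\Xi=|K^2-\kappa^2|$,
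\[
\|Q\|\le1,\qquad \|Q\,\Xi^{1/2}\|_2^2\le\la G\ra .
\]
The Fermi sea values of $\sn$ and $\sJ$ are $r+o(1)$ and $ru+o(1)$. The deviations from them are $\la d,Qf\ra$ with $f=d$, and $2\operatorname{Re}\la d,Qf\ra$ with the formal series $f=\sum k_m\delta_me_m$.

For large $R$ split $f=f_1+f_2+f_3$, where $f_1$ contains the modes with $||k_m|-\kappa|\le1/R$ and $f_3$ those with $|k_m|>R$. By \eqref{delta}, $\|f_1\|$ and $\|\Xi^{-1/2}f_3\|$ are at most $CR^{-1/2}$ for large $L$. These two parts thus contribute at most $CR^{-1/2}\|\Phi\|_G$. Since $\|f_2\|\le C_R$, this proves \eqref{F1}.

For \eqref{F2}, put $b=|f_2\ra\la d|$ and $\tilde b=\ell^{-1}\int_0^\ell\rme^{\rmi xK}b\,\rme^{-\rmi xK}\rmd x$. These operators have the same Fermi sea value, and $\|\rmd\Gamma(b)\|\le C_R$. Consequently
\[
|\Tr(b-\tilde b)Q|\le C_R\,\ell\,\|(\sK-P)\Phi\| .
\]
On the other hand, $|\Tr\tilde bQ|\le\|\Xi^{-1/2}\tilde b\|_2\la G\ra^{1/2}$, and since $\delta_l^2\le C/L$,
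\[
\|\Xi^{-1/2}\tilde b\|_2^2\le C_R\sum_{m,l}\delta_m^2\delta_l^2\min\Big(1,\frac4{\ell^2(k_m-k_l)^2}\Big)\le C_R\Big(\frac1\ell+\frac1L\Big).
\]
Choosing first $R$ and then $\ell$ large gives \eqref{F2}.

We turn to positive temperature, where $\alpha$ has any number of elements. Put
\[
Z_\lambda=\sum_\alpha\rme^{-\beta(E_\alpha-\mu|\alpha|)},\qquad Z=\int\rmd\lambda\sum_\alpha r_\alpha\,\rme^{-\beta(E_\alpha-\mu|\alpha|)} .
\]
By \eqref{key}, $Z$ is the partition function of \eqref{Ham}, integrated over $P$, while $Z_{-\infty}$ is that of the free gas. We have
\[
\partial_\lambda\log Z_\lambda=-\beta\sum_m2k_mn(k_m)\delta_m^2,\qquad Z=\int Z_\lambda\sum_mn(k_m)\delta_m^2\,\rmd\lambda .
\]
So \eqref{riem} gives, uniformly in $\lambda$,
\begin{equation}\label{Zl}
\frac{Z_\lambda}Z\to\frac{\rme^{-\beta\E(\lambda)}}{\oint\rme^{-\beta\E}\,\rmd p}.
\end{equation}

For $\theta=\lambda'-\lambda\ne0$, let $\nu_{\lambda\lambda'}$ be the probability law of $q=P'_{\alpha'}-P_\alpha$ and $\omega=E'_{\alpha'}-E_\alpha$ under the weights
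\[
Z_\lambda^{-1}\rme^{-\beta(E_\alpha-\mu|\alpha|)}\,|\la\Phi_\alpha,\Phi'_{\alpha'}\ra|^2 .
\]
Its Fourier transform is a Fredholm determinant,
\begin{equation}\label{det}
\mathcal D(x,t)=\int\rme^{\rmi(xq-t\omega)}\rmd\nu_{\lambda\lambda'}=\det(1+X),\qquad X=\sqrt n\,(U^*U'-1)\sqrt n .
\end{equation}
Here $n=n(K_\lambda)$, $U=\rme^{\rmi S(K_\lambda)}$, $U'=\rme^{\rmi S(K_{\lambda'})}$, and $S(k)=xk-tk^2$. The one-particle overlaps are $\la e_m,e'_l\ra=\theta\delta_m\delta'_l/(k'_l-k_m)$. Hence $B=(U^*U'-1)\sqrt n$ satisfies
\begin{equation}\label{HS}
\lim_{L\to\infty}\|B\|_2^2=\theta^2\iint n(k)\,a(k-\lambda)\,a(k'-\lambda')\,\frac{|\rme^{\rmi S(k')}-\rme^{\rmi S(k)}|^2}{(k'-k)^2}\,\frac{\rmd k\,\rmd k'}{(2\pi)^2}.
\end{equation}

We need two properties of $\mathcal D$. The first one is decay. Unitarity of $U^*U'$ gives $(1+X)^*(1+X)=1-B^*(1-n)B$, so that
\[
|\mathcal D|^2\le\exp\big(-(1-n(0))\|B\|_2^2\big).
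\]
Let $s=|x|+|t|\ge1$. Restrict \eqref{HS} to $1\le|k|\le2$ with $kxt\le0$, and to $|k'-k|\le1/2s$. In this region $s|k'-k|\le|S(k')-S(k)|<\pi$, and the integral is easily bounded from below. We obtain, for all $x$ and $t$,
\begin{equation}\label{decay}
\limsup_{L\to\infty}|\mathcal D(x,t)|\le C\rme^{-\gamma\chi^2(|x|+|t|)},\qquad \chi^2=\frac{\theta^2}{(1+\lambda^2)(1+\lambda'^2)}\le1 .
\end{equation}

The second property concerns small $\theta$. Put $\ell=1+|x|+|t|$. The fraction in \eqref{HS} is at most $C\min(\ell^2(1+|k|)^2,(k'-k)^{-2})$, so $\limsup_L\|X\|_2^2\le C\theta^2\ell$. With $y=x-2tk$ and $z=k'-k$ we have
\[
\big|\rme^{\rmi(S(k')-S(k))}-1-\rmi yz\big|\le z^2\big(|t|+\min(y^2,2|y/z|)\big).
\]
The minimum is at most $C|y|^{3/2}|z|^{-1/2}$. The linear term is summed by the rule $\sum_l|\la e_m,e_l'\ra|^2(k_l'-k_m)=\theta\delta_m^2$. Therefore
\[
\limsup_{L\to\infty}|\Tr X-\rmi\theta r(x-ut)|\le C\theta^2\ell^{3/2}.
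\]
Now use $|\rme^{-\Tr X}\det(1+X)-1|\le C\|X\|_2^2$, valid for $\|X\|_2\le1$. It follows that $\mathcal D(x/\theta,t/\theta)\to\rme^{\rmi r(x-ut)}$ as $L\to\infty$ and then $\theta\to0$. In this order of limits,
\begin{equation}\label{LLN}
q/\theta\to r(\lambda),\qquad \omega/\theta\to r(\lambda)u(\lambda)\qquad\text{in $\nu_{\lambda\lambda'}$-probability.}
\end{equation}

\section{Thermodynamic limit at zero temperature}

In this section $P$ ranges over a fixed bounded interval, and $|p-P|$ is the distance on the circle $\mathbb R/2\kf\mathbb Z$. We show that the energy above the ground state obeys a linear differential inequality.

First we relate this energy to the rapidity. For $0<q<2\kf$ we have
\[
q=\int_{-\kf}^{\kf}w(k)\,\rmd k,\qquad \E(p+q)-\E(p)=\int_{-\kf}^{\kf}2k\,w(k)\,\rmd k,
\]
where $w(k)$ is the integral of $a(k-\lambda)\,\rmd\lambda/2\pi$ over the arc from $p$ to $p+q$. Since $0<w<1$, the last integral is strictly less than $\int_{\kf-q}^{\kf}2k\,\rmd k=\epsilon_{\kf}(q)$. Also $\max|u|<2\kf$, which is the slope of $\epsilon_{\kf}$ at zero. By compactness,
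\[
\E(p)+\epsilon_{\kf}(P-p)\ge\E(P)+\gamma|p-P| .
\]
Together with \eqref{sea} and \eqref{lieb}, this shows that for a suitable constant $\varepsilon_L=o(1)$
\begin{equation}\label{A}
A(P):=H(P)-E_*-\E(P)+\varepsilon_L\ \ge\ \gamma\,|p(\Lambda)-P| .
\end{equation}
By continuity $A(P)\ge0$ for all $P$.

Conversely, $k_{m+j}(\lambda)=k_m(\lambda-2\pi j/L)+2\pi j/L$. Hence the translated seas $\alpha_0+j$ realize every $P\notin\kappa+2\kappa\mathbb Z$, with energy $E_*+\E(P)+o(1)$. So the lowest eigenvalue of $A(P)$ is $o(1)$, uniformly in $P$.

Put $W=\partial_PA=v-u(P)$. From $A(P\pm q)\ge0$, formula \eqref{shift}, and the positivity of the interaction, we obtain
\begin{equation}\label{W}
\pm W\le A/q+Cq\quad(0<q\le1),\qquad v^2\le4A+C .
\end{equation}
The first bound says that $W=O(\sqrt A)$. This is too weak for Gronwall's lemma, and we improve it by time averaging.

Fix $M$. At momentum $P$, let $\Pi$ be the projection onto the finitely many states with $|\lambda|\le M$ and $E_\alpha\le E_*+M$. We claim that, uniformly in almost every $P$,
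\begin{equation}\label{claim}
\lim_{T\to\infty}\limsup_{L\to\infty}\big\|\Pi\big(\overline v_T-u(\Lambda)\big)\Pi\big\|=0 .
\end{equation}
In the proof all operators are compressed to the range of $\Pi$, and constants may depend on $M$. Define a linear map by $\Theta\psi_\alpha=r_\alpha^{-1/2}\Phi_\alpha$, and put $\Lambda_0=\Lambda-\lambda_0$. The eigenvalue equations for $\Phi_\alpha$ and formula \eqref{vel} read
\begin{gather}
\Theta^*\sn\Theta=1,\qquad(\sK_{\lambda_0}-P)\Theta=-\sd^*\Lambda_0,\qquad v=\Theta^*\sJ\Theta+2\Lambda_0,\label{Th1}\\
\Theta^*\sH_{\lambda_0}\Theta=\Theta^*\Theta H-\Theta^*\sJ\Theta\Lambda_0-\Lambda_0^2 .\label{Th2}
\end{gather}
Subtracting from \eqref{Th2} its adjoint gives
\begin{equation}\label{comm}
[v,\Lambda]=[\Theta^*\Theta,H].
\end{equation}

Let $\psi$ run over unit vectors in the subspace $|\Lambda_0|\le h$. Let $s_1\ge1$ and $s_2$ be the maxima of $\|\Theta\psi\|^2$ and $\|\Theta\psi\|_G^2$. The operator $H-E_{\alpha_0}(\lambda_0)$ is bounded on this subspace. Thus \eqref{Th2} and the polarized form of \eqref{F1} give $s_2\le Cs_1+Chs_2$, and $s_2\le Cs_1$ for small $h$. Now \eqref{F2} and \eqref{Th1} yield
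\[
\big|1-r\|\Theta\psi\|^2\big|+\big|\la\Theta\psi,\sJ\Theta\psi\ra-ru\|\Theta\psi\|^2\big|\le C\eta s_1+C_\eta h\sqrt{s_1},
\]
with $r$ and $u$ taken at $\lambda_0$. Choose first $\eta$ and then $h$ small. Since $r$ is bounded below, we get $s_1\le C$. Inserting this bound again shows that the compression of $v-u(\Lambda)$ to $|\Lambda_0|\le h$ has norm at most $C\eta$. The same holds for its time average. Covering $[-M,M]$ by finitely many intervals, we also get $\|\Theta\|\le C$ on the whole range of $\Pi$.

Divide $[-M,M]$ into intervals of length $h$, and write $\overline v_T-u(\Lambda)$ as a block matrix accordingly. Its tridiagonal part has norm at most $C\eta$. For the other blocks we use an elementary fact: a block of $X$ between two spectral subspaces of a self-adjoint $Y$, lying on opposite sides of a gap of length $h$, has norm at most $h^{-1}$ times that of the same block of $[Y,X]$. By \eqref{comm}, $\|[\overline v_T,\Lambda]\|\le2\|\Theta\|^2/T$. So these blocks, whose number depends only on $M$ and $h$, vanish as $T\to\infty$. This proves \eqref{claim}.

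Let $D(P)=|P-\kf|$ be the distance to the zone boundary, and suppose $D(P)\ge D_0>0$. Put $e_0=\min(1,\gamma D(P)/4)$. Let $\Pi_1,\Pi_2,\Pi_3$ be the spectral projections of $A$ on $[0,e_0]$, $(e_0,2e_0]$, $(2e_0,\infty)$, and let $\Pi_{ij}=\Pi_i+\Pi_j$. Then
\[
\overline W_T=\Pi_{12}\overline W_T\Pi_{12}+\Pi_{23}\overline W_T\Pi_{23}-\Pi_2\overline W_T\Pi_2+\big(\Pi_1\overline W_T\Pi_3+\Pi_3\overline W_T\Pi_1\big).
\]
By \eqref{A}, $\Pi_{12}\le\Pi$ for some $M=M(D_0)$, and $|u(\Lambda)-u(P)|\le CA$. Hence \eqref{claim} bounds the first term by $CA$ plus an arbitrarily small constant. The next two terms are bounded by $Ce_0^{-1/2}A$, by \eqref{W} with $q=\sqrt{e_0}$. The last term has norm at most $C/(Te_0)$, by the same elementary fact and $\|W\Pi_1\|\le C$. Thus for any $\eta,D_0>0$ there is $T$ such that, for large $L$ and $D(P)\ge D_0$,
\begin{equation}\label{Wbar}
\overline W_T\le C\,D(P)^{-1/2}A+\eta .
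\end{equation}
Here $C$ does not depend on $\eta$ or $D_0$. By continuity the form inequality holds for all such $P$, and not only almost everywhere.

Now let $\psi(t)$ solve \eqref{Schr} with $P=P_0$, starting from a ground state of $H(P_0)$. Put $e(t)=\la A(P_0+Ft)\ra_t$. Then $e(0)=o(1)$ and $\dot e=F\la W\ra_t$. By \eqref{W}, $e$ and $\|v\psi\|$ stay bounded for $Ft\le\tau_0$. On an interval $[t,t+T]$ we may freeze the Hamiltonian at $P=P_0+Ft$. By \eqref{shift} and Duhamel's formula, this changes the vector, and hence $\la W\ra$, by at most $C_TF$. So \eqref{Wbar} gives
\[
e(t+T)-e(t)\le FT\big(C\,D(P)^{-1/2}e(t)+\eta+C_TF\big).
\]

Take any sequence with $F\to0$ and $L\to\infty$. The functions $\tau\mapsto e(\tau/F)$ are uniformly Lipschitz. Every uniform limit $e_\infty$ of a subsequence satisfies
\[
e_\infty(0)=0,\qquad e_\infty'(\tau)\le C\,D(P_0+\tau)^{-1/2}\,e_\infty(\tau)\quad\text{almost everywhere.}
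\]
The coefficient is integrable across the zone boundary. Therefore $e_\infty=0$, and \eqref{W} then gives $\la W\ra_t\to0$.

We have proved the following. \emph{Let $c>0$, let $N$ be odd with $\pi N/L\to\kf>0$, and let the initial state be a ground state of $H(P_0)$. Denote by $E_L(P)$ the ground state energy of $H(P)$. For every $\tau_0$, as $F\to0$ and $L\to\infty$ in any manner,}
\begin{equation}\label{main0}
\sup_{0\le t\le\tau_0/F}\Big(\big|\la v\ra_t-u(P_0+Ft)\big|+\la H(P_0+Ft)\ra_t-E_L(P_0+Ft)\Big)\to0 .
\end{equation}

\section{Thermodynamic limit at positive temperature}

The force carries $P$ through all real values, so we use the ensemble in which $P$ is continuous. This is the grand canonical ensemble on the ring, averaged over the flux. Operators are now families $X(P)$ acting on all sectors $N\ge0$. We put $X_q(P)=X(P+q)$ and $\T X=\int\rmd P\,\Tr X(P)$, and take the norms $\|\cdot\|_1$, $\|\cdot\|_2$ with respect to $\T$. For a bounded function $h$ set
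\[
\rho=Z^{-1}\rme^{-\beta(H-\mu(N+1))},\qquad\Omega=\rho^{1/2},\qquad\rho[h]=h(\Lambda)\rho .
\]
We write $h$ also for $h(\Lambda)$. If $V_t(P)$ is the propagator of \eqref{Schr}, a state evolves by
\[
(\U_t\sigma)(P+Ft)=V_t(P)\,\sigma(P)\,V_t(P)^* .
\]
The maps $\U_t$ form a group of isometries in trace norm.

We start with a bound on the kinetic energy. For a state $\sigma$ let
\[
\mathcal F(\sigma)=\T\sigma\big(H-\mu(N+1)\big)+\beta^{-1}\T\sigma\log\sigma+\beta^{-1}\log Z\ge0
\]
be its excess free energy. Dropping the interaction, we see that the partition function of $H-v^2/8$ is at most $CZ_{-\infty}\le CZ$. The Gibbs variational principle then gives $\T\sigma v^2\le8\mathcal F(\sigma)+C$. By \eqref{shift}, $\mathcal F(\rho_q)\le C$ for $|q|\le2$. Also $\partial_t\mathcal F(\U_t\rho)=F\,\T(v\,\U_t\rho)$, to which Gronwall's lemma applies. Hence
\begin{equation}\label{kin}
\|v\,\rme^{-\rmi tH}\Omega_q\|_2\le C\quad(|q|\le2,\ t\in\mathbb R),\qquad\T(v^2\,\U_t\rho)\le C\quad(0\le Ft\le\tau_0).
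\end{equation}

Let $\mathcal G$ be the space of real rational functions of $\lambda$ which are bounded on $\mathbb R$ and have only simple poles. It is dense in $C^1$ of the circle, because trigonometric polynomials in $2\arctan\lambda$ are rational and their multiple poles can be split. Fix $g\in\mathcal G$ and put $w=g\Omega$. In Appendix~\ref{appB} we construct $w'$ such that, uniformly in $q$,
\begin{equation}\label{smooth}
\|w'\|_2\le C,\qquad\|w_q-w-qw'\|_2\le Cq^2+o(1).
\end{equation}
For $g=1$ this holds with $w'=\Omega'=\partial_P\Omega$. Since $(g_q-g)\Omega=w_q-w-g_q(\Omega_q-\Omega)$ and $\rho[g]=\Omega w$, it follows for bounded $q$ that
\begin{gather}
\|(g_q-g)\Omega\|_2\le C|q|+o(1),\label{glip}\\
\big\|\rho[g]_q-\rho[g]-q\rho'[g]\big\|_1\le Cq^2+o(1),\qquad\rho'[g]:=\Omega w'+\Omega'\Omega g .\label{rhodiff}
\end{gather}

Our aim is to find the time average of $\rho'[g]$. For this purpose consider a small kick. Draw a Bethe state $\psi$ from $\rho$, and let $P$ be its momentum. Then draw a Bethe state $\psi'$ of momentum $P+q$ with probability $|\la\psi',\psi\ra|^2$. Let $m_q$ be the law of their rapidities $\lambda,\lambda'$ and of the energy transfer $\omega$. Apply \eqref{key} to both states. The two Jacobians cancel the two norms in \eqref{overlap}, and we obtain
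\begin{equation}\label{mq}
\rmd q\,\rmd m_q=\frac{Z_\lambda}Z\,\frac{q^2}{\theta^2}\,\rmd\lambda\,\rmd\lambda'\,\rmd\nu_{\lambda\lambda'}(q,\omega).
\end{equation}
Let $\mathbb E_\varepsilon$ denote the expectation under $m_q$, with $q$ uniform in $[\varepsilon,2\varepsilon]$. As $L\to\infty$ and then $\varepsilon\to0$,
\begin{equation}\label{kick}
\theta/q\to1/r(\lambda),\qquad\omega/q\to u(\lambda)\qquad\text{in probability.}
\end{equation}
To see this, substitute $\theta=\varepsilon s$ in \eqref{mq} and use \eqref{Zl}, \eqref{LLN} and Fatou's lemma. The probability that both deviations are below a given number has lower limit at least
\[
\frac1{\oint\rme^{-\beta\E}\rmd p}\int\rmd\lambda\,\rme^{-\beta\E}\int_{1<sr<2}r^2\,\rmd s=1 .
\]

Put $Y=\Omega w'$ and $\Delta g=g(\lambda')-g(\lambda)$. For $\Psi\in C_c^\infty(\mathbb R^2)$ define
\[
\Psi(\ad H,\ad g)Y=\iint\hat\Psi(t,s)\,\rme^{\rmi(tH+sg)}\,Y\,\rme^{-\rmi(tH+sg)}\,\rmd t\,\rmd s .
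\]
For bounded $h$ and $\varepsilon\le1$ we claim that
\begin{multline}\label{filter}
\big\|\Psi(\ad H,\ad g)Y-\rho[h]\big\|_1\le\bigg(\mathbb E_\varepsilon\Big|\Psi(\omega,\Delta g)\frac{\rme^{-\beta\omega/2}g(\lambda')-g(\lambda)}q-h(\lambda)\Big|^2\bigg)^{1/2}\\
+C\varepsilon\iint|\hat\Psi(t,s)|\,(1+|t|+|s|)\,\rmd t\,\rmd s+o(1).
\end{multline}
Indeed, \eqref{smooth} allows us to replace $Y$ by $\Omega(w_q-w)/q$. The left exponential commutes with $\Omega$. By \eqref{kin}, \eqref{glip} and Duhamel's formula,
\[
\big\|\Omega\big(\rme^{\rmi(tH+sg)}-\rme^{\rmi(tH_q+sg_q)}\big)\big\|_2\le(Cq+o(1))(|t|+|s|),
\]
so that exponential may be taken at momentum $P+q$. The operator to be estimated is now of the form $\Omega\xi$, and $\|\Omega\xi\|_1\le\|\xi\|_2$. Compute $\|\xi\|_2$ using the Bethe basis at $P+q$ on the left and that at $P$ on the right. Averaging over $q$ gives \eqref{filter}.

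On families bounded in trace norm introduce the seminorm
\[
\|X\|_\av=\limsup_{T\to\infty}\,\limsup_{L\to\infty}\|\overline X_T\|_1 .
\]
It vanishes on $\rme^{\rmi tH}X\rme^{-\rmi tH}-X$. Fix $\varphi\in C_c^\infty(-1,1)$ equal to $1$ near zero. Then $\|\varphi(T\ad H)X-X\|_\av=0$ for every $T$.

We show first that time averaging removes the coherence between different rapidities:
\begin{equation}\label{deph}
\|[g,Y]\|_\av=0 .
\end{equation}
Use \eqref{filter} with $h=0$ and $\Psi(\omega,z)=z\varphi(T\omega)$, cut off outside the range of $\Delta g$. For $T\ge1$ it gives
\[
\|[g,Y]\|_\av^2\le C\limsup_{\varepsilon\to0}\,\limsup_{L\to\infty}\ \mathbb E_\varepsilon\,\varphi(T\omega)^2\,\frac{\omega^2(\Delta g)^2+(\Delta g)^4}{q^2}.
\]
The first term is at most $C/T^2$, because $\int(\Delta g)^2\rmd m_q=\|(g_q-g)\Omega\|_2^2$. In the second term insert \eqref{mq}, and bound $\varphi(T\omega)^2$ times the indicator of $q\in[\varepsilon,2\varepsilon]$ by $C\rme^{-q^2/\varepsilon^2-T^2\omega^2}$. By \eqref{det} this term is at most
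\[
C\iint\rmd\lambda\,\rmd\lambda'\,\frac{(\Delta g)^4}{\theta^2}\iint\rmd x\,\rmd s\ \rme^{-\varepsilon^2x^2/4-s^2/4}\,|\mathcal D(x,sT)| .
\]
We have $|\Delta g|\le C\chi$ and $|\mathcal D|\le1$, so the upper limit in $L$ may be taken inside. Use \eqref{decay} and integrate over $x$, which costs a factor $\chi^{-2}$. The result is bounded by
\[
C\iint\frac{\rmd\lambda\,\rmd\lambda'}{(1+\lambda^2)(1+\lambda'^2)}\int\rmd s\ \rme^{-s^2/4-\gamma\chi^2|s|T},
\]
which tends to zero as $T\to\infty$. This proves \eqref{deph}.

By \eqref{deph}, $\|\rme^{\rmi sg}Y\rme^{-\rmi sg}-Y\|_\av=0$ for all $s$. Hence $\|\Psi(\ad H,\ad g)Y-Y\|_\av=0$ whenever $\Psi(0,0)=1$. Now use \eqref{filter} with
\[
\Psi(\omega,z)=\varphi(T\omega)\varphi(Tz),\qquad T=\vartheta/\varepsilon,\qquad h=\partial_pg-\tfrac12\beta ug,
\]
where $\vartheta$ is small and fixed. The random variable in \eqref{filter} is bounded by $C/\vartheta$. By \eqref{kick} it tends to zero in probability, since $Tq\le2\vartheta$ and $\varphi=1$ near zero. The remaining term is at most $C(\varepsilon+\vartheta)$. As $\vartheta$ is arbitrary, $\|Y-\rho[h]\|_\av=0$.

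The second term of $\rho'[g]$ is $(\Omega\Omega')^*g$, and it is covered by the case $g=1$. We conclude that
\begin{equation}\label{erg}
\big\|\rho'[g]-\rho[\mathcal Bg]\big\|_\av=0,\qquad\mathcal B=\partial_p-\beta u .
\end{equation}

We can now treat the driven system. Let $F\le1$, $0\le Ft\le1$ and $|q|\le1$. The generator of $V_t(P-Ft)$ differs from $H(P)$ by $sv+s^2$ with $|s|\le Ft$. Writing $\rho[g]=\Omega g\Omega$ and using \eqref{kin} in Duhamel's formula, we get
\begin{equation}\label{split}
\big\|\U_t\big(\rho[g]_q\big)-\rme^{-\rmi tH}\rho[g]_{q-Ft}\,\rme^{\rmi tH}\big\|_1\le CFt^2 .
\end{equation}
Take $q=Ft$ and use \eqref{rhodiff}. In trace norm this gives
\begin{equation}\label{short}
(\U_t-1)\rho[g]=-Ft\,\U_t\rho'[g]+O(Ft^2)+o(1).
\end{equation}
Insert \eqref{short} into both sides of the identity
\[
\frac1t\int_0^T\U_s(\U_t-1)\rho[g]\,\rmd s=(\U_T-1)\,\frac1t\int_0^t\U_s\rho[g]\,\rmd s,
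\]
and let $t\to0$ after $L\to\infty$. We obtain
\[
(\U_T-1)\rho[g]=-F\int_0^T\U_s\rho'[g]\,\rmd s+o(1).
\]
Next, approximate $\rho'[g]$ by the difference quotient in \eqref{rhodiff} with $q=\sqrt F$. Then \eqref{split} and \eqref{rhodiff} show that $\U_s\rho'[g]$ differs from $\rme^{-\rmi sH}\rho'[g]\rme^{\rmi sH}$ by at most $C_T\sqrt F+o(1)$ for $s\le T$. With \eqref{erg} this yields
\begin{equation}\label{step}
\lim_{T\to\infty}\,\limsup_{F\to0}\,\limsup_{L\to\infty}\Big\|\frac{(\U_T-1)\rho[g]}{FT}+\rho[\mathcal Bg]\Big\|_1=0 .
\end{equation}

For a $C^1$ function $f$ on the circle, the solution of $\partial_\tau f^\tau=-\mathcal Bf^\tau$ with $f^0=f$ is
\begin{equation}\label{ftau}
f^\tau(p)=f(p-\tau)\,\rme^{\beta(\E(p)-\E(p-\tau))}.
\end{equation}
Given $\eta>0$, choose a piecewise linear path $g^\tau$, $0\le\tau\le\tau_0$, through finitely many elements of $\mathcal G$ such that
\[
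\|g^\tau-f^\tau\|_\infty\le\eta,\qquad\|\partial_\tau g^\tau+\mathcal Bg^\tau\|_\infty\le\eta .
\]
This is possible because $\mathcal G$ is dense in $C^1$. By linearity, \eqref{step} holds uniformly along the path. Also $\|\rho[h]\|_1\le\|h\|_\infty$. Thus for large $T$, then small $F$, and then large $L$,
\[
\big\|\U_T\rho[g^\tau]-\rho[g^{\tau+FT}]\big\|_1\le3\eta FT .
\]
Since $\U_T$ is an isometry, these errors add up to at most $3\eta\tau_0$. Intermediate times are covered by \eqref{short}. Finally, any continuous $f$ is a uniform limit of $C^1$ functions.

We have proved the following. \emph{Let $c>0$, $0<\beta<\infty$ and $\mu\in\mathbb R$. For every continuous function $f$ on the circle and every $\tau_0$,}
\begin{equation}\label{mainT}
\lim_{F\to0}\,\limsup_{L\to\infty}\,\sup_{0\le t\le\tau_0/F}\big\|\U_t\rho[f]-\rho[f^{Ft}]\big\|_1=0,
\end{equation}
\emph{where $f^\tau$ is given by \eqref{ftau}. If $f\ge0$, then in the same limit, uniformly in $\tau\in[0,\tau_0]$,}
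\begin{equation}\label{mainV}
\T\big(v\,\U_{\tau/F}\rho[f]\big)\to\frac{\oint u(p+\tau)\,f(p)\,\rme^{-\beta\E(p)}\,\rmd p}{\oint\rme^{-\beta\E(p)}\,\rmd p}.
\end{equation}
To deduce \eqref{mainV}, truncate $v$ at $|v|=R$. Both states in \eqref{mainT} are dominated by multiples of $\U_t\rho$ or $\rho$, so by \eqref{kin} the error is at most $C/R$. The velocity in the state $\rho[f^\tau]$ follows from $\la\psi_\alpha,v\psi_\alpha\ra=\partial_\lambda E_\alpha/r_\alpha$ together with \eqref{key}, \eqref{riem} and \eqref{Zl}.

Two special cases deserve a comment. If the system starts in equilibrium, $f=1$, then $F$ times the mean displacement tends to the average of $\E(p+\tau)-\E(p)$ with the weight $\rme^{-\beta\E}$. This is $\beta^{-1}$ times the relative entropy of that weight shifted by $\tau$. The velocity $u$ has the sign of $\lambda$, so $\E$ has a single minimum on the circle. The displacement is therefore positive unless $\tau\in2\pi\bar n\mathbb Z$. The oscillations have a nonzero amplitude, and least period $2\pi\bar n/F$, at every temperature.

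At zero temperature the shape of the oscillations is read off from \eqref{disp}. As $c\to0$ it becomes a sawtooth, with $u(P)\to2P$ for $|P|<\kf$. As $c\to\infty$ it becomes harmonic, with $c\,u(P)\to\frac43\kf^2\sin(\pi P/\kf)$.

\section{Conclusion}

We have derived Bloch oscillations without a lattice from the many-body Schr\"odinger equation, for an impurity of equal mass and any repulsive coupling. The results are formulas \eqref{main0}, \eqref{mainT} and \eqref{mainV}. They have three consequences.

First, the oscillations predicted in \cite{GK} survive the thermodynamic limit in the model where the loss of adiabatic fidelity was found in \cite{LGC1}. The energy and the velocity follow the ground state without the condition $F=O(1/N)$, including the passage through the zone boundary. For odd $N$ the Bose--Fermi mapping transfers \eqref{main0} to a Tonks--Girardeau host.

Second, a positive temperature does not damp the oscillations in the weak force limit. It changes the dispersion \eqref{disp} and spreads the initial momentum, but after each period the whole state, seen from the impurity, returns to itself.

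Third, a drift velocity, if present, must vanish with the force, since $u$ has zero mean over a period. Our proofs give no rate of convergence, and so they do not decide whether the drift is linear in $F$. They also rely on integrability, and say nothing about the unequal masses discussed in \cite{GLC,Com,Rep}.

\appendix

\section{Completeness}\label{appA}

We use spectral averaging, cf.~\cite{SW}. For a unit vector $\phi\in\bigwedge^NL^2(0,L)$ put
\[
\xi_\lambda=(\sK_\lambda-\rmi)^{-1}\sd^*\phi,\qquad R(\lambda)=\la\sd^*\phi,\xi_\lambda\ra .
\]
The function $R$ is bounded and analytic for $\im\lambda\le0$, and $\im R\ge0$ there. At $\lambda=-\rmi y$ we have
\[
y\|\sn\xi\|^2+\|\xi\|^2=\im R\le\|\sn\xi\| .
\]
Hence $y\|\sn\xi\|\le1$, and $\xi\to0$ as $y\to\infty$. The bounded vectors $-\rmi y\,\sn\xi=\sd^*\phi-(\sK_0-\rmi)\xi$ therefore converge weakly to $\sd^*\phi$, so that $-\rmi yR(-\rmi y)\to1$. The Poisson representation of $\im R$ now gives $\int\im R\,\rmd\lambda=\pi$. Expanding in the vectors $\Phi_\alpha$ and using \eqref{key}, we find
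\[
\int\frac{\rmd P}{1+P^2}\sum_{P_\alpha(\lambda)=P}|\la\phi,\psi_\alpha\ra|^2=\pi .
\]
By Bessel's inequality the sum is at most $1$, so it equals $1$ for almost every $P$. Taking $\phi$ in a countable dense set proves completeness.

\section{Smoothness in the total momentum}\label{appB}

Here we prove \eqref{smooth}. By \eqref{shift}, $H(P+\rmi s)=H(P)+\rmi sv-s^2$. The Trotter formula and H\"older's inequality for Schatten norms give $\|\Omega_{q+\rmi s}\|_2\le\rme^{\beta s^2/2}$. By Cauchy's estimates, $\|\partial_P^j\Omega\|_2\le C_j$ for all $j$. This settles the case $g=1$.

By linearity and taking adjoints, it remains to consider $w=(\Lambda-z)^{-1}\Omega$ with $\im z>0$. For $x\ge0$ the operator $\rme^{\rmi xK_z}$ is a contraction. Define
\[
G_R(P)=\rmi\int_0^R\rme^{-\rmi xP}\,\sd\,\Gamma(\rme^{\rmi xK_z})\,\sd^*\,\rmd x,\qquad w^R=G_R\Omega .
\]
Then $\|\partial_P^jG_R\|\le R^{j+1}$, so $\|\partial_P^4w^R\|_2\le C(1+R)^5$. Since $(\sK_z-P)\Phi_\alpha=(z-\lambda)\sn\Phi_\alpha$ for $P=P_\alpha(\lambda)$, the integral can be evaluated on a Bethe state:
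\[
\big((\Lambda-z)^{-1}-G_R\big)\psi_\alpha=\frac{\rme^{-\rmi RP}\,\sd\,\Gamma(\rme^{\rmi RK_z})\Phi_\alpha}{(\lambda-z)\sqrt{r_\alpha}} .
\]
Put $b=(\rme^{\rmi RK_z})^*\rme^{\rmi RK_z}\le1$ and $n=n(K_\lambda)$. By \eqref{key},
\begin{equation}\label{tail}
\|w-w^R\|_2^2\le\int\frac{\rmd\lambda}{|\lambda-z|^2}\,\frac{Z_\lambda}Z\,\det(1-n+nb)\le C\sup_\lambda\rme^{-\Tr n(1-b)} .
\end{equation}

Differentiation in $R$ gives
\[
1-b=2\im z\int_0^R|\phi_x\ra\la\phi_x|\,\rmd x,\qquad\phi_x=\rme^{-\rmi xK_{\bar z}}d .
\]
For $x<L$, solving the transport equation defined by \eqref{K} shows that the first component of $\phi_x$ is $-\rmi\sqrt c\,\rme^{-(c/2+\rmi\bar z)(x-y)}$ on $0<y<x$. Thus for $1\le x<L$ there is a unit vector $\vartheta_x=(\vartheta(x-\cdot),0)$, with a fixed $\vartheta\in C_c^\infty(0,1)$, such that $|\la\vartheta_x,\phi_x\ra|\ge\gamma$. Moreover $\|K_\lambda\vartheta_x\|=\|\vartheta'\|$ for all $\lambda$. The projection of $\phi_x$ on $|K_\lambda|\le2\|\vartheta'\|/\gamma$ therefore has norm at least $\gamma/2$. Hence $\la\phi_x,n\phi_x\ra$ is bounded below, uniformly in $\lambda$, $x$ and $L$. By \eqref{tail},
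\[
\|w-w^R\|_2\le C\rme^{-\gamma R},\qquad0\le R\le L .
\]

Apply the inequality $\|\partial_P^j\xi\|_2\le\|\xi\|_2^{1-j/4}\|\partial_P^4\xi\|_2^{j/4}$, $j=1,2$, to $\xi=w^{R+1}-w^R$, and sum over integer $R$. We find that the first two derivatives of $w^{\lfloor L\rfloor}$ are bounded uniformly in $L$. Since $\|w-w^{\lfloor L\rfloor}\|_2=o(1)$, Taylor's formula gives \eqref{smooth} with $w'=\partial_Pw^{\lfloor L\rfloor}$.

\end{document}
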